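\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\vre}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[Tremors and saddle connections]{Tremors and the growth of saddle connections on surfaces with slits or poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the saddle connections on a translation surface which do not cross a given saddle connection. In every stratum, and for almost every surface, the number of those of length at most $L$ is asymptotic to $cL(\log L)^k$. The exponent $k$ is the length of the longest chain of nested subsurfaces which can be sheared on their own, and we compute $c$ in the hyperelliptic case. We deduce asymptotics of the same form for almost every meromorphic differential with infinitely many saddle connections.
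\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting problems on a flat surface can often be solved by moving the surface in its moduli space and applying an ergodic theorem there. The model example concerns saddle connections, the straight segments which join singular points of a translation surface. Masur \cite{Ma2,Ma3} showed that their number grows quadratically, and the action of $\mathrm{SL}_2(\R)$ turns this into an asymptotic formula.

\begin{thm}[Eskin--Masur \cite{EM}]\label{thm: EM}
For each component of a stratum of area-one translation surfaces there is $c>0$ such that, on almost every surface in it, the number of saddle connections of length at most $L$ is asymptotic to $cL^2$.
\end{thm}

This paper is about the analogue of Theorem \ref{thm: EM} for surfaces from which trajectories can escape. We may cut a surface along a saddle connection $\beta$, called the \emph{slit}, and count only the saddle connections which do not cross it. Or we may allow the differential to have poles. In both settings quadratic growth is lost. Since the slit singles out a direction, the relevant group is no longer $\mathrm{SL}_2(\R)$ but the horocycle flow
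\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]

For differentials with poles, Aulicino \cite{Au} studied how the directions of saddle connections accumulate, and Tahar \cite{Ta} studied when there are finitely many of them. The counting problem for slits was taken up by Aulicino, Masur, Pan and Su \cite{AMPS}. In a hyperelliptic component of complex dimension $d$ they found the order of growth $L(\log L)^{d-2}$. Their upper bound holds for every surface, and their lower bound, which uses the horocycle flow, holds for almost every surface. Aulicino and Masur \cite{AM} then obtained asymptotics for the slit torus. To our knowledge no asymptotic formula was known in higher genus, and outside the hyperelliptic components even the order of growth was unknown.

\subsection{Main results}
We solve the problem for typical surfaces in all strata. Marked points are allowed, and are treated as singular points. Let $N(X,\beta,L)$ be the number of unoriented saddle connections on $X$ which have length at most $L$ and do not meet the interior of $\beta$.

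\begin{thm}\label{thm: slit}
In every stratum, for almost every $X$ and every saddle connection $\beta$ on $X$, there are $c>0$ and an integer $k\geq0$ such that
\[
N(X,\beta,L)\sim \frac{c}{|\beta|}\,L(\log L)^k\qquad (L\to\infty).
\]
The pair $(c,k)$ belongs to a finite set which depends only on the stratum.
\end{thm}

\begin{thm}\label{thm: poles}
Fix a stratum of meromorphic $1$-forms with at least one zero and at least one pole. For almost every form in it, either there are finitely many saddle connections, or the number of those of length at most $L$ is asymptotic to $cL(\log L)^k$, for some $c>0$ and some integer $k\geq 0$ depending on the form.
\end{thm}

The logarithms come from subsurfaces, as we now explain.

\subsection{Inserts and tremors}
We call $Y=(X,\beta)$ a \emph{slit surface}. Suppose that in some direction, not parallel to $\beta$, two or more saddle connections avoid $\beta$. On a typical surface they are homologous and cut off a subsurface disjoint from $\beta$. We call it an \emph{insert} of $Y$. An insert is again a slit surface, so it may have inserts of its own. The \emph{depth} $k(Y)$ is $0$ if $Y$ has no inserts, and otherwise it is one more than the largest depth of an insert. See \S\ref{subsec: inserts} for details.

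Chaika, Smillie and Weiss \cite{CSW} showed that any non-atomic transverse measure of a directional foliation can be used to shear a surface along the leaves. They call this deformation a \emph{tremor}. It commutes with the horocycle flow in the same direction. An insert is invariant under the straightline flow in its own direction, so the restriction of area to it gives such a measure. The corresponding tremor applies the horocycle flow to the insert and leaves the rest of the surface, including $\beta$, unchanged.

In \cite{CSW} tremors are applied to a null set of surfaces and produce irregular orbits. Here they appear on a typical surface, in countably many directions at once, as the horocycle flows of its inserts. The saddle connections of $Y$ which are almost parallel to an insert correspond to the times at the two ends of its tremor path (\S\ref{subsec: crossings}). Thus a bounded piece of the horocycle orbit of $Y$ hides unbounded tremor paths, and the ergodic theorem can be applied to these as well. Each repetition contributes a factor $\log L$. The main difficulty is to show that nothing else contributes a logarithm. We reduce this to a volume estimate for polygons.

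\subsection{More detailed results}

\begin{thm}\label{thm: depth}
For almost every slit surface $Y=(X,\beta)$ there is $c(Y)>0$, constant on $\mathrm{GL}_2^+(\R)$-orbits, such that
\[
N(X,\beta,L)\sim \frac{c(Y)}{|\beta|}\,L(\log L)^{k(Y)}.
\]
\end{thm}

Let $\Sigma$ be the singular set of $X$ and let $d=\dim H^1(X,\Sigma;\R)$. We say that $Y$ is \emph{hyperelliptic} if $X$ has an involution with derivative $-\mathrm{Id}$ which preserves $\Sigma$ and $\beta$ and acts as $-1$ on $H_1(X,\Sigma)$. This is the case if $X$ lies in a hyperelliptic component and $\beta$ is preserved by the hyperelliptic involution. The next result shows that the exponent of \cite{AMPS} occurs only for such slits, and gives the constant.

\begin{thm}\label{thm: hyp}
For almost every $Y$ we have $k(Y)\leq d-2$, with equality if and only if $Y$ is hyperelliptic. In that case
\[
c(Y)=\frac{2^{d-1}}{(d-2)!\,I_d},\qquad
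I_d=\int\limits_{\substack{\lambda_j>0\\ \lambda_1+\dots+\lambda_d=1}}
\frac{d\lambda_1\cdots d\lambda_{d-1}}{(\lambda_1+\lambda_2)\cdots(\lambda_{d-1}+\lambda_d)}.
\]
\end{thm}

For the slit torus, $d=3$, $I_3=\pi^2/6$ and $c=24/\pi^2$.

We obtain no error terms, and we make no claim about the exceptional null set. Outside the hyperelliptic case we do not determine the finite set in Theorem \ref{thm: slit}.

\section{Basics}

\subsection{Slit surfaces}
A translation surface $X$ is closed and comes with a nonempty finite set $\Sigma$ containing its cone points. A slit surface is a pair $Y=(X,\beta)$, where $\beta$ is an oriented saddle connection. Its \emph{dimension} is $d(Y)=\dim H^1(X,\Sigma;\R)\geq2$. A \emph{saddle connection of $Y$} is a saddle connection of $X$ which does not meet the interior of $\beta$.

The holonomies of a basis of $H_1(X,\Sigma;\Z)$, called period coordinates, make the set of slit surfaces of dimension $d$ a manifold. The group $G=\mathrm{GL}_2^+(\R)$ acts on it. Let $\cS_d$ be the subset where $\beta$ has holonomy $(1,0)$ and the area is at most $1$, and let $\cS=\bigcup_d\cS_d$. Complete $\beta$ to an integral basis, and let $m$ be Lebesgue measure on $\cS_d$ in the remaining coordinates. It does not depend on the basis, and it is preserved by $u_s$. By Fubini's theorem, a $G$-invariant set of slit surfaces is null if and only if it meets $\cS$ in an $m$-null set. Its projection to a stratum is then null as well.

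We call $X$ (or $Y$) \emph{generic} if any two classes in $H_1(X,\Sigma;\Q)$ whose holonomies are linearly dependent over $\R$ are linearly dependent over $\Q$. This condition is $G$-invariant and holds almost everywhere.

A saddle connection with holonomy $(x,y)$, $y\neq0$, has \emph{height} $|y|$ and \emph{slant} $s=x/y$. It is vertical on $u_{-s}Y$.

\subsection{Inserts}\label{subsec: inserts}
The following picture is familiar from \cite{EMZ}.

\begin{lem}\label{lem: cycle}
Let $\delta_1,\dots,\delta_r$, $r\geq 2$, be parallel saddle connections on a generic surface $X$. Then they are homologous, and they cut $X$ into $r$ pieces arranged in a cycle, each bounded by two of them.
\end{lem}

\begin{proof}
Suppose there are $r'$ pieces. Their boundaries span the linear relations among the classes of the $\delta_j$, so these classes span a space of dimension $r-r'+1$. By genericity $r'=r$. The boundary of a piece has zero holonomy, so each piece lies to the left of some $\delta_j$ and to the right of some $\delta_j$. Thus the dual graph is connected, has $r$ vertices and $r$ edges, and has an incoming and an outgoing edge at every vertex. It is therefore a directed cycle.
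\end{proof}

Let $Y$ be generic, and suppose it has exactly $r\geq2$ saddle connections in a direction not parallel to $\beta$. The slit lies in one of the $r$ pieces. Gluing the two boundary edges of this piece into one saddle connection $\delta$ gives the \emph{residual surface} $Z$. This is a slit surface with slit $\beta$, and $\delta$ is its only saddle connection in the given direction. The union of the other pieces is the \emph{insert} $Y'$. Gluing its two boundary edges, we view it as a slit surface with slit $\delta$. When $r=1$ we set $Z=Y$ and $Y'=\varnothing$, and do not count $Y'$ as an insert.

Conversely, $Y$ is recovered by \emph{inserting $Y'$ into $Z$ along $\delta$}, that is, by cutting both along $\delta$ and regluing crosswise. Triangulating $Z$ and $Y'$, we see that the relative homology of $Y$ is the direct sum of theirs, with the two copies of $\delta$ identified. So the periods of $Z$ and $Y'$ together are period coordinates for $Y$, and
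\[
d(Y)=d(Z)+d(Y')-1.
\]
In particular $Y'$ is generic and $d(Y')<d(Y)$. Hence the depth is well defined and at most $d(Y)-2$.

\subsection{Polygons and walls}
We use the polygons of Masur and Veech \cite{Ma1,Ve}, with the slit as base. Take an alphabet of $d\geq2$ letters with two orderings, called top and bottom, and vectors
\[
z_j=(\lambda_j,\tau_j),\qquad \lambda_j\geq0,\qquad \textstyle\sum_j z_j=(1,0).
\]
We call $\lambda_j$ the \emph{width} of the letter $j$. The two orderings give two broken lines from $(0,0)$ to $(1,0)$. The \emph{height} $H_v$ of a vertex $v$ is its second coordinate if $v$ is on the top line, and minus its second coordinate if $v$ is on the bottom line. We speak of a \emph{polygon} $P$ if all vertices other than the endpoints have positive height. Polygons are considered up to renaming the letters.

Gluing the edges with equal labels gives a slit surface $Y(P)$, whose slit is the segment from $(0,0)$ to $(1,0)$. Its area is $\sum\lambda_jh_j$, where $h_j$ is the sum of the heights of the initial vertices of the two edges labelled $j$. The terminal vertices give the same sum, so
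\begin{equation}\label{eq: h}
h_j\geq H_v\quad\text{whenever $v$ is an endpoint of an edge labelled $j$.}
\end{equation}
A \emph{wall} is a polygon in which exactly one letter $i$ has width zero, and $\tau_i\neq0$. We call $i$ its \emph{vertical letter}.

The shear $u_\sigma$ fixes all heights and replaces $\lambda_j$ with $\lambda_j+\sigma\tau_j$. This description of horocycles as lines of widths is used in \cite{MW}. Walls play a similar role for differentials with poles in \cite{BS,HKK}.

\begin{lem}\label{lem: polygons}
Let $Y\in\cS$.
\begin{itemize}
\item[(a)] If $Y$ has no vertical saddle connection, then $Y=Y(P)$ for a unique polygon $P$ with positive widths.
\item[(b)] If $Y$ has exactly one vertical saddle connection, then $Y=Y(w)$ for exactly two walls $w$, one for each sign of $\tau_i$.
\end{itemize}
\end{lem}

\begin{proof}
The vertical flow on $X$ decomposes into cylinders and minimal components. If the interior of $\beta$ missed one of them, its boundary would consist of saddle connections of $Y$. There is at most one of these, and one saddle connection does not separate $X$. So $\beta$ meets every component, and hence every closed or half-infinite vertical trajectory. Cut $X$ along $\beta$, and along each vertical separatrix until it first meets the interior of $\beta$ or a singular point. We obtain finitely many rectangles running from $\beta$ to $\beta$.

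In case (a), each vertical side contains exactly one singular point. Join the two singular points of each rectangle by a segment. These segments are the edges of the required polygon. Any polygon for $Y$ with positive widths arises in this way, which gives uniqueness.

In case (b), an almost vertical segment crosses at most one vertical side before it meets $\beta$. So almost vertical segments avoiding $\beta$ have bounded length. Therefore, for small $\sigma\neq0$, part (a) applies to $u_\sigma Y$ and gives a polygon with edges of bounded length. Along a sequence $\sigma\to0$ of a given sign, the edges are the same saddle connections. In the limit exactly one of them is vertical, and we get a wall for $Y$ in which $\tau_i$ has the sign of $\sigma$. Uniqueness follows from (a).
\end{proof}

\begin{lem}\label{lem: chords}
Let $P$ have positive widths. Then $Y(P)$ has no vertical saddle connection. If a slit surface is inserted along an edge of $P$, then every vertical saddle connection of the result lies in the inserted surface. For a wall $w$, the only vertical saddle connection of $Y(w)$ is its vertical edge.
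\end{lem}

\begin{proof}
Every vertical chord through the interior of a polygon crosses the interior of the slit.
\end{proof}

\section{Crossings and tremors}

From now on $C$ denotes constants which depend only on the dimension and on the exponents $\vre,p$ chosen in \S\ref{sec: maximal}.

\subsection{Crossings}\label{subsec: crossings}
Let $w$ be a wall with vertical letter $i$. Set $t(w)=|\tau_i|$, and let $\|w\|$ be the largest of the numbers $1$, $1/t(w)$, $H_v$, and $1/\lambda_j$ for $j\neq i$. Define $g_w\in\mathrm{SL}_2(\R)$ by
\[
g_w(x,y)=(-y/\tau_i,\ \tau_ix).
\]
For $Y'\in\cS$, let $w\#Y'$ be obtained by inserting $g_wY'$ into $Y(w)$ along $z_i$. We also allow $Y'=\varnothing$, with the conventions $w\#\varnothing=Y(w)$, $d(\varnothing)=1$ and $m(\{\varnothing\})=1$. A \emph{crossing} of $Y\in\cS$ is a triple $(s,w,Y')$ such that
\[
Y=u_s(w\#Y').
\]

The path $\sigma\mapsto w\#u_\sigma Y'$ is the tremor path of the insert. A saddle connection of $Y'$ with holonomy $(x,y)$, $x\neq 0$, is a saddle connection of $Y$ with
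\begin{equation}\label{eq: dictionary}
\text{height } t(w)|x|\qquad\text{and slant}\qquad s-\frac{y}{t(w)^2x}.
\end{equation}
So large slants $x/y$ in $Y'$, which are large times on the tremor path, correspond to slants in $Y$ close to $s$.

\begin{lem}\label{lem: local}
Let $Y\in\cS_d$ be generic and let $s_0\in\R$.
\begin{itemize}
\item[(a)] If no saddle connection of $Y$ has slant $s_0$, the same is true for all nearby slants.
\item[(b)] Otherwise there are exactly two crossings $(s_0,w,Y')$, one for each sign of $\tau_i$. There are at most $d$ saddle connections of slant $s_0$, all of height $t(w)$. Every saddle connection of $Y$ whose slant is close to $s_0$, and different from it, lies in $Y'$.
\item[(c)] For $K\geq1$, there are at most $CK^2$ crossings with $\|w\|\leq K$ and with $s$ in a given interval of length one.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemmas \ref{lem: polygons}(a) and \ref{lem: chords}, since positive widths stay positive under small shears.

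In a crossing at $s_0$, the surface $Y(w)$ has only one vertical saddle connection, so it is the residual surface of $u_{-s_0}Y$. Lemmas \ref{lem: cycle} and \ref{lem: polygons}(b) now give the first two assertions of (b). If $\sigma=s_0-s$ has the sign of $\tau_i$ and $|\sigma|<\|w\|^{-2}$, then $u_\sigma w$ has positive widths. By Lemma \ref{lem: chords}, the saddle connections of slant $s$ then lie in $Y'$. Using both signs, we get (b).

For (c), consider crossings $(s_1,w_1,Y_1)$ and $(s_2,w_2,Y_2)$ with $\tau_i>0$, $\|w_1\|\leq K$ and $0<s_1-s_2<K^{-2}$. We have just seen that the saddle connections of slant $s_2$ lie in $Y_1$. The complement of $Y_1$ is connected and contains $\beta$. So $Y_2$ is either empty or an insert of $Y_1$, and $d(Y_2)<d(Y_1)$. Hence a half-open interval of length $K^{-2}$ contains at most $d$ of the crossings in question with $\tau_i>0$. The other sign is symmetric.
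\end{proof}

Let $\mu$ be Lebesgue measure on the set of walls. It is taken in the coordinates $\lambda_j$ ($j\neq i,j_0$) and $\tau_j$ ($j\neq j_0$), where $j_0\neq i$ is any letter. The next lemma says that the inserts met by horocycle orbits are distributed according to the tremor-invariant measure $m$.

\begin{lem}\label{lem: flux}
For any bounded interval $I$ and any measurable $\phi\geq0$,
\[
\int_{\cS_d}\ \sum_{(s,w,Y'),\ s\in I}\phi(w,Y')\,dm(Y)
=|I|\iint t(w)\,\phi(w,Y')\,d\mu(w)\,dm(Y').
\]
The sum is over the crossings of $Y$, and the double integral is over the pairs for which $w\#Y'\in\cS_d$.
\end{lem}

\begin{proof}
Write the map $(s,w,Y')\mapsto u_s(w\#Y')$ in the period coordinates of \S\ref{subsec: inserts}. It fixes the $\tau_j$, sends $(s,\lambda_j)$ to $(s\tau_i,\lambda_j+s\tau_j)$, and acts on the periods of $Y'$ by $u_sg_w\in\mathrm{SL}_2(\R)$. Its Jacobian is therefore $t(w)$. Now change variables, counting preimages with multiplicity.
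\end{proof}

In particular, a $G$-invariant property of almost every slit surface holds for all inserts of almost every slit surface.

\subsection{Primitive walls}
The walls of area at most one have infinite measure when $d\geq 3$. We now single out those which are explained by an insert.

Let $w$ be a wall with $d$ letters. A \emph{block} is a set $J$ of letters, with $2\leq|J|<d$, which is consecutive in both orderings. Its \emph{inner} vertices are those between two of its letters. The four vertices at the ends of its two runs of edges are its \emph{outer} vertices. The block is \emph{tall} if each inner vertex is strictly higher than each outer vertex. We write $z_J=(\lambda_J,\tau_J)=\sum_{j\in J}z_j$.

Let $w/J$ be the polygon in which $J$ is replaced by one letter with vector $z_J$. If $J$ is tall, the two chords joining its outer vertices lie inside $w$. The two caps which they cut off form a slit surface $Y_J$, and $Y(w)$ is obtained by inserting $Y_J$ into $Y(w/J)$ along $z_J$.

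\begin{dfn}\label{dfn: pocket}
A \emph{pocket} of $w$ is a tall block $J$ which contains the vertical letter, has $\tau_J\neq0$, and is such that $\sigma=-\lambda_J/\tau_J$ satisfies
\[
|\sigma|\leq|J|-1\qquad\text{and}\qquad \lambda_j+\sigma\tau_j>0\ \text{ for all }j\notin J.
\]
A wall without pockets is \emph{primitive}.
\end{dfn}

If $J$ is a pocket, then $u_\sigma(w/J)$ is a wall whose vertical letter is the one replacing $J$.

\begin{lem}\label{lem: root}
Let $Y\in\cS_d$ be generic, and let $\gamma$ be a saddle connection of $Y$ with slant $s_0$. Then there is a crossing $(s,w,Y')$, with $w$ primitive and $|s-s_0|\leq d$, such that either $s=s_0$, or $\gamma$ is a saddle connection of $Y'$ whose slant in $Y'$ has absolute value greater than $1$.
\end{lem}

\begin{proof}
Take a crossing $(s_0,w_0,Y_0)$. We may assume that $w_0$ is not primitive. Let $J$ be a pocket of $w_0$ with the largest number of letters, and let $w=u_\sigma(w_0/J)$.

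Suppose $w$ has a pocket $\bar J$, with shear parameter $\sigma'$. Expanding the vertical letter of $w$ back into $J$ turns $\bar J$ into a block $J'$ of $w_0$ with the same outer vertices. Some outer vertex of $J$ is an inner vertex of $\bar J$, so $J'$ is tall. The shear $u_{\sigma+\sigma'}$ makes $z_{J'}$ vertical and leaves the widths outside $J'$ positive. Also
\[
|\sigma+\sigma'|\leq(|J|-1)+(|\bar J|-1)=|J'|-1.
\]
So $J'$ is a larger pocket of $w_0$, a contradiction. Thus $w$ is primitive.

We obtain a crossing $(s_0-\sigma,w,Y')$, in which $Y'$ is a linear image of $Y_J$ with $Y_0$ inserted. It contains $\gamma$. By \eqref{eq: dictionary}, the slant of $\gamma$ in $Y'$ has absolute value $1/(\tau_J^2|\sigma|)=1/(\lambda_J|\tau_J|)$. The number $|\tau_J|$ is the difference between the heights of two outer vertices. So tallness and \eqref{eq: h} give $h_j>|\tau_J|$ for $j\in J$, and hence $\lambda_J|\tau_J|<\sum_{j\in J}\lambda_jh_j\leq1$.
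\end{proof}

The following estimate is proved in \S\ref{sec: volume}.

\begin{prop}\label{prop: volume}
For each $d$ we have $m(\cS_d)<\infty$. Moreover there is $\eta>0$ such that, for all $K\geq1$, the primitive walls with $d$ letters, area at most $1$ and $\|w\|\geq K$ have $\mu$-measure at most $CK^{-\eta}$.
\end{prop}

\section{Maximal inequalities}\label{sec: maximal}

We use two counting functions on $\cS$. Let $A(Y,T)$ be the number of saddle connections of $Y$ with slant in $[0,1)$ and height at most $T$. Let $B(Y,L)$ be the number of those whose holonomy satisfies $0<|y|<|x|\leq L$. We will bound $B$ by sums of $A$ along the horocycle orbit, and $A$ by sums of $B$ over inserts.

For $\vre\in(0,1)$ and integers $k\geq-1$, define increasing functions
\[
\psi_k(T)=\begin{cases}
T^{1+\vre}& 0<T\leq1,\\
T(1+\log T)^k& T\geq1,\ k\geq0,\\
T^{1-\vre}& T\geq1,\ k=-1.
\end{cases}
\]
For bounded $k$, direct computation gives
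\begin{align}
\psi_k(T/t)&\leq C\,t^{-1}K^{2\vre}\psi_k(T)&&\text{if } 1/K\leq t\leq K,\label{eq: psi1}\\
\sum_{s=1}^\infty\psi_{k-1}(L/s)&\leq C\psi_k(L)&&\text{if } k\geq0.\label{eq: psi2}
\end{align}
If $a_s\geq0$ and $f\geq0$ is non-increasing, summation by parts gives
\begin{equation}\label{eq: Abel}
\sum_{s\geq1}a_sf(s)\leq\Big(\sup_{S\geq1}\frac1S\sum_{s=1}^Sa_s\Big)\sum_{s\geq1}f(s).
\end{equation}
For $k\geq0$ set
\[
A_k^*(Y)=\sup_{T>0}\frac{A(Y,T)}{\psi_{k-1}(T)},\qquad
B_k^*(Y)=\sup_{L>0}\frac{B(Y,L)}{\psi_k(L)}.
\]

\begin{prop}\label{prop: maximal}
For each $d$ there are $\vre\in(0,1)$ and $p>1$ with the following property. For $0\leq k\leq d$, the functions $A_k^*$ and $B_k^*$ are in $L^p(m)$ on the set of generic $Y\in\cS$ with $d(Y)\leq d$ and $k(Y)\leq k$.
\end{prop}

\begin{proof}
Let $\eta$ be valid in Proposition \ref{prop: volume} for all dimensions up to $d$. Choose $\vre$ and $p$ with $3(p-1)+2\vre p<\eta$. We argue by induction on $k$.

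If $k(Y)\leq k$, then in each crossing of $Y$ the surface $Y'$ is either empty or of depth at most $k-1$. Put $b(Y')=d+B^*_{k-1}(Y')$ and $b(\varnothing)=d$. On the set of these $Y'$ the function $b$ is in $L^p$. This follows from the induction hypothesis, and is trivial for $k=0$.

By Lemma \ref{lem: root} and \eqref{eq: dictionary},
\[
A(Y,T)\leq\sum b(Y')\,\psi_{k-1}\big(T/t(w)\big),
\]
where the sum is over the crossings with $w$ primitive and $s\in[-d,d+1]$. Hence, by \eqref{eq: psi1}, $A_k^*\leq C\sum_KF_K$. Here $K$ runs over $1,2,4,\dots$, and $F_K(Y)$ is the sum of $K^{2\vre}b(Y')/t(w)$ over those of the above crossings for which $K\leq\|w\|<2K$.

By Lemma \ref{lem: local}(c), the sum $F_K(Y)$ has at most $CK^2$ terms. Using H\"older's inequality, Lemma \ref{lem: flux} and Proposition \ref{prop: volume}, we get
\begin{align*}
\int F_K^p\,dm&\leq CK^{2(p-1)+2\vre p}\iint t(w)^{1-p}\,b(Y')^p\,d\mu\,dm\\
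&\leq CK^{3(p-1)+2\vre p-\eta}\,\|b\|_p^p.
\end{align*}
The exponent is negative, so $A^*_k\in L^p$.

Next, sort saddle connections by the integer part of their slant. This gives
\[
B(Y,L)\leq\sum_{s\geq1}\big(A(u_{-s}Y,L/s)+A(u_{s+1}Y,L/s)\big).
\]
By \eqref{eq: psi2} and \eqref{eq: Abel}, $B_k^*$ is at most $C$ times the sum of the ergodic maximal functions of $A_k^*$ for the maps $u_{-1}$ and $u_1$. Depth is invariant under these maps. So $B^*_k\in L^p$ by the maximal ergodic theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm: depth} and \ref{thm: poles}}

We write $\E f$ for the conditional expectation of a function $f$ on $\cS_d$ with respect to the $u_1$-invariant sets. By Birkhoff's theorem it is the almost sure limit of both the forward and the backward averages of $f$.

\begin{proof}[Proof of Theorem \ref{thm: depth}]
Proposition \ref{prop: maximal} shows that for almost every $Y\in\cS$ of depth $k$, and every bounded interval $I$,
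\begin{equation}\label{eq: negligible}
\#\{\text{slant in }I,\ \text{height}\leq T\}=o\big(T(\log T)^k\big).
\end{equation}
We prove by induction on $k$ that for almost every such $Y$,
\begin{equation}\label{eq: B}
B(Y,L)\sim c(Y)\,L(\log L)^k,\qquad 0<c(Y)<\infty.
\end{equation}
By \eqref{eq: negligible}, the same asymptotics then hold for the number of saddle connections with $|x|\leq L$ and slant of absolute value greater than $S$, for any fixed $S>0$.

We may assume that no slant is an integer. Let $B_+$ be the part of $B$ coming from positive slants. Then
\begin{equation}\label{eq: sandwich}
\sum_{s\geq1}A\Big(u_{-s}Y,\frac L{s+1}\Big)\leq B_+(Y,L)\leq\sum_{s\geq1}A\Big(u_{-s}Y,\frac Ls\Big).
\end{equation}
Negative slants are treated in the same way and give the same limit.

\medskip
{\bf Step 1. Depth zero.}
Let $0<a<1<b$. Apply \eqref{eq: Abel} with $a_s=A_0^*(u_{-s}Y)$. It shows that the terms of \eqref{eq: sandwich} with $s\notin[aL,bL]$ contribute $O\big((a^\vre+b^{-\vre})L\big)$, with a constant depending on $Y$.

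Divide $[a,b]$ into short intervals with rational endpoints. On each of the corresponding ranges of $s$, use the monotonicity of $A$ in $T$, and Birkhoff's theorem for the functions $A(\cdot,T)$ with $T$ rational. Refining the division, and then letting $a\to0$ and $b\to\infty$, we get
\[
\frac{B_+(Y,L)}L\longrightarrow\int_0^\infty\E\big(A(\cdot,1/r)\big)(Y)\,dr<\infty.
\]
The limit is almost surely positive, because every $Y$ has a non-horizontal saddle connection.

\medskip
{\bf Step 2. Counting along tremor paths.}
Now let $k\geq1$. By the induction hypothesis and Lemma \ref{lem: flux}, we may assume that \eqref{eq: negligible} and \eqref{eq: B} hold for every nonempty $Y'$ in a crossing of $Y$. We claim that
\begin{equation}\label{eq: D}
\frac{A(Y,T)}{T(\log T)^{k-1}}\longrightarrow D(Y):=\sum\frac{c(Y')}{t(w)}.
\end{equation}
The sum is over the crossings with $s\in[0,1)$, $\tau_i>0$ and $k(Y')=k-1$, and it has finitely many terms.

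Cover $[0,1]$ by finitely many of the neighborhoods given by Lemma \ref{lem: local}(a) and (b), with centers $s_1,\dots,s_n$. Divide $[0,1]$ into finitely many intervals whose endpoints are not slants, and assign each interval to a neighborhood containing it. We can arrange that each $s_l$ which is a slant lies in an interval assigned to its own neighborhood.

Consider an interval $I$ assigned to $s_l$. If there is no insert at $s_l$, then $I$ contributes $O(1)$ to $A(Y,T)$. Otherwise let $(s_l,w,Y')$ be the crossing with $\tau_i>0$, and use \eqref{eq: dictionary}. If $s_l\notin I$, then $I$ corresponds to a compact set of nonzero slants in $Y'$, so it contributes $o\big(T(\log T)^{k(Y')}\big)$. If $s_l\in I$, then $I$ corresponds to a neighborhood of $\pm\infty$, and its contribution is asymptotic to
\[
c(Y')\,\frac T{t(w)}(\log T)^{k(Y')}.
\]
Any insert with slant in $[0,1]$ other than $s_1,\dots,s_n$ is an insert of one of these $Y'$, so its depth is less than $k-1$. This proves \eqref{eq: D}.

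\medskip
{\bf Step 3. Summing along the horocycle orbit.}
For $R\geq3$, let $D_R^+$ and $D_R^-$ be the supremum and infimum over $T\geq R$ of the left side of \eqref{eq: D}. They are bounded by $CA_k^*\in L^1$, and they converge monotonically to $D$ as $R\to\infty$.

Fix $R$. The terms of \eqref{eq: sandwich} with $s>L/R-1$ contribute $O(L)$. This follows from \eqref{eq: Abel} with $f(s)=\psi_{k-1}(\min(L/s,2R))$. For the other terms we use the following consequence of summation by parts: if the averages of $a_s$ converge to $a$, then
\[
\sum_{s\leq L/R}a_s\,\frac Ls\Big(\log\frac Ls\Big)^{k-1}=\Big(\frac ak+o(1)\Big)L(\log L)^k.
\]
Take $a_s=D_R^\pm(u_{-s}Y)$. We find that all limit points of $B_+(Y,L)/\big(L(\log L)^k\big)$ lie between $\E D_R^-(Y)/k$ and $\E D^+_R(Y)/k$. Letting $R\to\infty$ gives \eqref{eq: B}, with
\begin{equation}\label{eq: c}
c=\frac2k\,\E D.
\end{equation}
Since $Y$ has an insert of depth $k-1$, we have $D(u_{-s}Y)>0$ for some $s\in\Z$. On the other hand, $D$ vanishes almost everywhere on the invariant set where $\E D=0$. So that set is null, and the induction is complete.

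\medskip
{\bf Step 4. Euclidean length.}
Let $g\in G$. As the slant of $(x,y)$ tends to $\pm\infty$, the ratio $|g(x,y)|/|x|$ tends to $|g(1,0)|$, which is the length of the slit of $gY$. Bounded slants are negligible by \eqref{eq: negligible}, and there are finitely many horizontal saddle connections. So the theorem holds for $gY$, with $c(gY)=c(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: poles}]
Let $X$ be the surface with its poles removed, and let $\Sigma$ be the set of zeros. We use three standard facts \cite{Bo,HKK,St,Ta}.
\begin{itemize}
\item The periods of $H_1(X,\Sigma)$ are local coordinates on the stratum.
\item All saddle connections of $X$ lie in one compact subset of $X$.
\item In each direction $\theta$, the surface decomposes into finitely many domains. These are infinite strips, half-planes and half-infinite cylinders, together with cylinders and minimal components of finite area.
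\end{itemize}
Let $W_\theta$ be the closure of the union of the domains of finite area.

A saddle connection transverse to $\theta$ cannot meet the interior of one of the half-planes or half-infinite cylinders. If it meets the interior of a strip, it crosses the strip from side to side. When its direction is close enough to $\theta$, such a crossing leaves the compact set. So all saddle connections with direction close to $\theta$, and different from $\theta$, lie in $W_\theta$.

Suppose that $X$ is generic, in the same sense as before, and that $W_\theta\neq\varnothing$. Let $r$ be the number of saddle connections in direction $\theta$. The boundaries of the complementary components without poles form a basis of the relations among these saddle connections. So there are $r-1$ such components. Treat all the other components together as one piece. The proof of Lemma \ref{lem: cycle} then shows that the dual graph is a cycle, so that $W_\theta$ is a slit surface.

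Each component of the complement of $W_\theta$ contains a pole. Hence the relative homology of $W_\theta$ injects into $H_1(X,\Sigma)$, and its periods are part of a coordinate system on the stratum. It follows that for almost every $X$, each of the countably many nonempty $W_\theta$ satisfies \eqref{eq: negligible} and \eqref{eq: B}, after normalization by $G$.

Now divide the circle of directions as in Step 2, with centers $\theta_1,\dots,\theta_n$. If all the $W_{\theta_l}$ are empty, there are finitely many saddle connections. Otherwise let $k$ be their largest depth. Then the count is asymptotic to $cL(\log L)^k$, where $c$ is the sum of $c(W_{\theta_l})/|\delta_l|$ over those of depth $k$, and $\delta_l$ is the slit of $W_{\theta_l}$.
\end{proof}

\section{Ergodicity and the constants}

So far $c$ and $k$ are only $G$-invariant functions. The usual proof that the horocycle flow is ergodic on a stratum does not apply to $\cS$, because $\mathrm{SL}_2(\R)$ does not act on $\cS$. We use a commutator argument in the style of Mautner instead. The estimate behind it is analogous to \cite[Cor.~4.3 and \S7]{CSW}, where unique ergodicity is used to show that a horocycle orbit and its tremor are close most of the time.

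\subsection{Charts}
Call $Y$ \emph{simple} if it has no saddle connection parallel to $\beta$.

We recall the suspension construction \cite{Ve,Yo}. Let $\pi$ be an irreducible pair of orderings and let all $\lambda_j$ be positive. Let $\tau$ lie in the convex cone where the proper partial sums are positive in the top ordering and negative in the bottom ordering. These data define a surface $X(\pi,\lambda,\tau)$ with period coordinates $(\lambda_j,\tau_j)$. Its vertical flow is a suspension of the interval exchange $(\pi,\lambda)$. Rauzy--Veech induction produces other data for the same surface. By \cite{Ma1,Ve}, for almost every $\lambda$ the exchange is minimal and uniquely ergodic.

A \emph{state} is a pair $(\pi,i)$, with $d\geq3$ letters, such that $\pi$ is irreducible and so is the pair $\pi^0$ obtained by deleting $i$. Suppose $\lambda_i=0$, the other widths are positive, and $\tau_i>0$. We define
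\[
X(\pi,\lambda,\tau)=u_{-\sigma}X(\pi,\lambda+\sigma\tau,\tau)\qquad(\sigma>0\text{ small}).
\]
Its vertical flow is a suspension of $(\pi^0,\lambda)$.

Induction still makes sense, and $i$ is never the winner. If $i$ is last in one of the orderings, the next move is \emph{forced}, and it changes neither $\pi^0$ nor $\lambda$. After a forced move $i$ is not last, since $\pi^0$ is irreducible. All other moves are the moves of $(\pi^0,\lambda)$.

The surface has a vertical saddle connection $\beta$ with holonomy $(0,\tau_i)$. It is the edge labelled $i$, after one forced move if necessary. Let $\cC(\pi,i)$ be the union of the $G$-orbits of these slit surfaces. This is an open set. Almost every surface in it is simple, and its flow in the direction of $\beta$ is minimal and uniquely ergodic.

Every generic simple $Y=(X,\beta)$ with $d\geq3$ lies in one of these finitely many sets. Indeed, let $\alpha$ be a suitably oriented saddle connection of $Y$. Use $G$ to make $(X,\alpha)\in\cS$ with $\beta$ pointing upward, and apply Lemma \ref{lem: polygons}(b) to $(X,\alpha)$. The vertical flow has only one saddle connection and $d\geq3$, so the flow is minimal. Hence $\pi^0$ is irreducible.

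\subsection{Invariant functions}

\begin{lem}\label{lem: averages}
Let $Y\in\cS$ be simple, with minimal and uniquely ergodic horizontal flow, and let $v\in H^1(X,\Sigma;\R)$. Then there is $\kappa$ such that $v(\gamma_n)/x_n\to\kappa$, for every sequence of saddle connections $\gamma_n$ with holonomies $(x_n,y_n)$, where $y_n$ is bounded and $|x_n|\to\infty$.
\end{lem}

\begin{proof}
Let $\nu$ be a limit of the normalized length measures on the $\gamma_n$. Subsegments of a fixed length converge to horizontal paths which turn by $\pm\pi$ at singular points. The only horizontal saddle connection is $\beta$, and it does not bound a cylinder. So such a path visits $\beta\cup\Sigma$ during at most one time interval, of length at most $1$. Since the fixed length is arbitrary, $\nu(\beta\cup\Sigma)=0$. Thus $\nu$ is invariant under the horizontal flow, and so it is normalized area. Represent $v$ by a smooth closed form $\xi$ which vanishes near $\Sigma$. Then $\kappa=\int\xi(\partial_x)\,d\nu$ has the required property.
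\end{proof}

\begin{prop}\label{prop: ergodic}
A $G$-invariant measurable function $F$ is almost everywhere constant on each $\cC(\pi,i)$.
\end{prop}

\begin{proof}
We may assume that $F$ is bounded.

\medskip
{\bf Step 1. Deformations parallel to the slit.}
Let $O$ be a small ball in $\cS\cap\cC(\pi,i)$, consisting of polygons with positive widths and area less than $1$. Let $v$ be a small real cohomology class with $v(\beta)=0$. We claim that, in period coordinates,
\begin{equation}\label{eq: horizontal}
F\big(Y+(v,0)\big)=F(Y)\qquad\text{for almost every }Y\in O.
\end{equation}
For almost every $Y$, Lemma \ref{lem: averages} applies to $Y+(v,0)$. It gives $|\kappa|<1/2$ if $v$ is small enough. For large $R$ set
\[
Y_R=u_R\big(Y+(v,0)\big),\qquad Y'_R=u_R\big(Y+(0,v/R)\big).
\]
These points are joined by the path
\[
u_R\big(Y+((1-\theta)v,\ \theta v/R)\big)=Y_R+(0,\theta v/R),\qquad 0\leq\theta\leq1.
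\]

Given $\zeta>0$, Lusin's theorem provides a compact set $Q\subset\cS_d$ of polygons with positive widths, such that $m(\cS_d\smallsetminus Q)<\zeta$ and $F$ is continuous on $Q$. By $G$-invariance, $F$ is also continuous on the compact set $Q'$ obtained from $Q$ by multiplying $\tau$ by factors in $[1/2,2]$. The maps $Y\mapsto Y_R$ and $Y\mapsto Y_R'$ are injective and preserve $m$. So both images lie in $Q$, except for a set of $Y$ of measure at most $2\zeta$.

Suppose both images lie in $Q$, and let $(\lambda,\tau)$ be the polygon of $Y_R$. On $Y+(v,0)$ its edges $\gamma_j$ have holonomies $(\lambda_j-R\tau_j,\tau_j)$. Lemma \ref{lem: averages} gives
\[
v(\gamma_j)/R=-\kappa\tau_j+o(1)\qquad(R\to\infty,\ Y\text{ fixed}).
\]
So the polygon of $Y'_R$ is $\big(\lambda,(1-\kappa)\tau+o(1)\big)$, and uniform continuity on $Q'$ gives $F(Y_R')-F(Y_R)=o(1)$.

Since $\zeta$ was arbitrary, $F(Y+(0,v/R))\to F(Y+(v,0))$ in measure. By continuity of translations, also $F(Y+(0,v/R))\to F(Y)$ in measure. This proves \eqref{eq: horizontal}.

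Together with invariance under horizontal stretching, \eqref{eq: horizontal} shows that $F$ is almost surely unchanged by all small deformations parallel to the slit. In the coordinates $X(\pi,\lambda,\tau)$, where the slit is vertical, these are the changes of $\tau$. The set of allowed $\tau$ is convex. So $F$ agrees almost everywhere with a function $F_{\pi,i}(\lambda)$ on the simplex of widths of $\pi^0$. These functions are invariant under induction.

\medskip
{\bf Step 2. Rauzy induction.}
Consider the graph whose vertices are all pairs $(\pi,i)$ with $\pi$ irreducible, and whose arrows are the Rauzy moves with winner other than $i$. In a Rauzy diagram each vertex has one incoming and one outgoing arrow of each type, and these two arrows have the same winner. So in our graph every vertex has equal in-degree and out-degree. Consequently every directed path can be continued back to its starting point.

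Start from the given state. The widths which follow a given path of length $n$ form a subsimplex, and induction maps it projectively onto the whole simplex of the final state. By unique ergodicity these subsimplices shrink to almost every $\lambda$. By martingale convergence, the mean oscillation of $F_{\pi,i}$ on them tends to zero.

Kerckhoff \cite{Ke} proved that for almost every $\lambda$ there are infinitely many $n$ at which the columns of the induction matrix have norms within a fixed ratio of each other. At these times the projective map has bounded distortion. There are finitely many states, so $F_{\pi',i}$ is almost everywhere constant for some state $(\pi',i)$ which can be reached from $(\pi,i)$. Constancy passes forward along arrows, and some path leads back to $(\pi,i)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: slit} and \ref{thm: hyp}}

\begin{proof}[Proof of Theorem \ref{thm: slit}]
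In view of Theorem \ref{thm: depth}, it remains to show that in each dimension $(c,k)$ takes finitely many values outside a null set. For simple $Y$ with $d\geq 3$ this follows from Proposition \ref{prop: ergodic}. For $d=2$, the surface $Y$ is a cylinder and $(c,k)=(2,0)$.

Now let $Y\in\cS$ be generic and not simple. By Lemma \ref{lem: cycle}, the horizontal saddle connections cut $X$ into simple slit surfaces $Y_1,\dots,Y_r$. We may assume that they avoid any given $G$-invariant null set. The transverse measure carried by an insert of $Y$ defines a cohomology class which vanishes on $\beta$. It therefore vanishes on all the horizontal saddle connections, so none of them enters the insert. Thus the inserts of $Y$ are exactly the inserts of the $Y_j$, and $k(Y)=\max_jk(Y_j)$. If $k(Y)\geq1$, then \eqref{eq: D} and \eqref{eq: c} show that $c(Y)$ is the sum of $c(Y_j)$ over the pieces of largest depth.

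Suppose finally that $k(Y)=0$. Every area-one surface in a stratum contains a cylinder whose area is bounded below, and whose circumference is bounded above, in terms of the stratum \cite{Vo}. Apply this to an area-one image of $Y_j$ under $G$ in which the slit is very short. We find a cylinder which the slit does not enter. Since there are no inserts, this cylinder is parallel to the slit. Since $Y_j$ is simple, it is all of $Y_j$. So $Y$ is a stack of $r$ cylinders, with one singular point on each of $r+1$ horizontal circles. Each pair of these points is joined by $2L+O(1)$ saddle connections of length at most $L$. Hence $c(Y)=r(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hyp}]
Let $\cR_d\subset\cS_d$ be the set of hyperelliptic slit surfaces. If the wall $w$ has two letters and $Y'$ is hyperelliptic, then the involutions of $Y(w)$ and $Y'$ fit together, so $w\#Y'$ is hyperelliptic. If $k(Y)=d-2$, then the dimension drops by one at each step of a longest chain of inserts, and the chain ends with a cylinder. So $Y$ is hyperelliptic.

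Let $Y\in\cR_d$ have a polygon with positive widths. By uniqueness, the involution permutes the edges. The edges form a basis of homology, so each is preserved. Hence the bottom ordering is the reverse of the top one. Conversely, such polygons are centrally symmetric and give points of $\cR_d$. If $H_1,\dots,H_{d-1}$ are the heights of the top vertices, the area is $\sum_jH_j(\lambda_j+\lambda_{j+1})$. Integrating over the $H_j$ gives
\[
V_d:=m(\cR_d)=\frac{I_d}{(d-1)!}.
\]

Now let $Y$ also be generic, with $d\geq3$. Then $Y$ is simple. Otherwise the involution would exchange the two pieces adjacent to $\beta$, and it could not act as $-1$ on homology. Let $\alpha$ be the first bottom edge of the polygon of $Y$, and use it to place $Y$ in a set $\cC(\pi,i)$. The involution preserves $\alpha$, so $\pi$ is again the reversal. The slit leaves the initial point of $\alpha$ at a counterclockwise angle less than $\pi$, so $i$ is first in the top ordering. Thus almost all of $\cR_d$ lies in one set $\cC(\pi,i)$. By Proposition \ref{prop: ergodic}, $c$ and $k$ are almost everywhere equal to constants $c_d$ and $k_d$ on $\cR_d$.

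We have $c_2=2$, $k_2=0$ and $I_2=1$. Suppose $k_{d-1}=d-3$. The surfaces $u_s(w\#Y')$, where $w$ has two letters and $Y'\in\cR_{d-1}$, fill a subset of $\cR_d$ of positive measure. So $k_d=d-2$. Up to a null set, these crossings are exactly the ones which contribute to $D$.

A wall with two letters and $\tau_i>0$ is determined by $t=t(w)$, and its area is $t$. The surfaces in $\cR_{d-1}$ of area at most $1-t$ have measure $(1-t)^{d-2}V_{d-1}$. By \eqref{eq: c} and Lemma \ref{lem: flux},
\[
c_dV_d=\frac2{d-2}\int_{\cR_d}D\,dm=\frac{2c_{d-1}V_{d-1}}{d-2}\int_0^1(1-t)^{d-2}\,dt.
\]
That is, $c_dI_d=\frac2{d-2}\,c_{d-1}I_{d-1}$, and the formula follows.
\end{proof}

\section{The volume of the set of primitive walls}\label{sec: volume}

It remains to prove Proposition \ref{prop: volume}. As in the classical proofs that strata have finite volume \cite{Ma1,Ve}, we use the fact that high edges must be narrow. We compare the two effects one dyadic scale at a time. A scale either costs a factor of two in volume or reveals a tall block. A block which stays tall over many scales is a pocket, except on a small set.

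\begin{proof}[Proof of Proposition \ref{prop: volume}]
Fix the two orderings and the vertical letter $i$. All polygons below have area at most $1$.

\medskip
{\bf Step 1. Boxes.}
For each vertex let $n_v=\lfloor\log_2\max(1,H_v)\rfloor$, and let $n_*=\max_vn_v$. Let $m_j$ be the largest $n_v$ among the endpoints of the two edges labelled $j$. By \eqref{eq: h} and the area bound, $\lambda_j\leq2^{-m_j}$. Some letter $j_0$ has $\lambda_{j_0}\geq1/d$, and then $2^{m_{j_0}}\leq d$.

Fix the integers $n_v$ and the letter $j_0$. Let $E_0=\{\tau:\sum\tau_j=0\}$, and view each $H_v$ as a linear form on $E_0$. The corresponding walls lie in the set
\[
\Pi=\prod_{j\neq i,j_0}[0,2^{-m_j}]\times\Pi',\qquad
\Pi'=\{\tau\in E_0:|H_v(\tau)|\leq2^{n_v+1}\text{ for all }v\}.
\]
For $1\leq n\leq n_*$ put
\[
V_n=\{v:n_v\geq n\},\qquad J_n=\{j:m_j\geq n\},
\]
\[
E_n=\{\tau\in E_0:H_v(\tau)=0\text{ for all }v\notin V_n\}.
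\]
Select a basis of $E_0^*$ from the forms $H_v$ greedily, in increasing order of $n_v$. Exactly $\dim E_n$ of its members have $n_v\geq n$. So $\vol\Pi'\leq C\,2^{\sum_n\dim E_n}$, and
\begin{equation}\label{eq: box}
\vol\Pi\leq C\,2^{-\sum_ne_n},\qquad\text{where } e_n=|J_n\smallsetminus\{i\}|-\dim E_n.
\end{equation}

If $j\notin J_n$, both endpoints of the top edge $j$ are outside $V_n$, so $\tau_j$ vanishes on $E_n$. Hence
\begin{equation}\label{eq: En}
E_n\subset\{\tau\in E_0:\tau_j=0\text{ for }j\notin J_n\},
\end{equation}
and $\dim E_n\leq|J_n|-1$. In particular $e_n\geq0$.

For polygons with positive widths, the same computation applies with $|J_n|$ in place of $|J_n\smallsetminus\{i\}|$. It bounds the volume by $C2^{-n_*}$. There are at most $d(n_*+1)^{2d}$ boxes with a given $n_*$, so $m(\cS_d)<\infty$.

\medskip
{\bf Step 2. Critical scales.}
Call $n$ \emph{critical} if $e_n=0$. Then $i\in J_n$, and \eqref{eq: En} is an equality. If $v\notin V_n$, the sum of the $\tau_j$ over the letters preceding $v$ vanishes on $E_n$. So these letters include either all of $J_n$ or none of it. If $v\in V_n$, both letters adjacent to $v$ are in $J_n$.

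It follows that $J_n$ is consecutive in both orderings, and that $V_n$ is its set of inner vertices. These have height at least $2^n$, while all other vertices have height less than $2^n$. So $J_n$ is a tall block containing $i$, unless it is the whole alphabet.

\medskip
{\bf Step 3. Primitive walls in a box.}
We claim that the primitive walls with the given $n_v$ and $j_0$ have measure at most $C2^{-n_*/(8d)}$. We may assume that $n_*$ is large. Let $\rho$ be the number of non-critical scales. By \eqref{eq: box} we have $\vol\Pi\leq C2^{-\rho}$, so we may also assume that $\rho\leq n_*/2$.

The sets $V_n$ are nested and take at most $2d$ values. So there is a maximal interval $n_1<n\leq n_1+\ell$ on which $V_n$ is constant, which consists of critical scales and has $\ell\geq n_*/(4d)$. Let $J$ be the common value of $J_n$ on this interval. Since $\ell$ is large, $j_0\notin J$. Thus $J$ is a tall block containing $i$. The area bound gives $\lambda_J\leq2^{-n_1-\ell}$. For $j\notin J$ we have $m_j\leq n_1$ and $|\tau_j|\leq2^{n_1+1}$.

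Suppose that
\[
|\tau_J|\geq2^{n_1-\ell/2}\qquad\text{and}\qquad\lambda_j>2^{1-n_1-\ell/2}\ \text{ for all }j\notin J.
\]
Then $\sigma=-\lambda_J/\tau_J$ satisfies $|\sigma|\leq2^{-2n_1-\ell/2}\leq1$, and $|\sigma\tau_j|<\lambda_j$ for $j\notin J$. So $J$ is a pocket. A primitive wall must therefore violate one of the two conditions.

The second condition holds for $j_0$, since $\ell$ is large. For any other $j\notin J$, it fails on a proportion at most $2^{1-\ell/2}$ of $\Pi$, because $m_j\leq n_1$.

For the first condition, let $n_0$ be the largest critical scale not exceeding $n_1$, or $0$ if there is none. Then $n_0\geq n_1-\rho$. The form $\tau_J$ is not zero on $E_{n_0}$. For $n_0=0$ this holds because $J$ is not the whole alphabet. For $n_0\geq1$ it holds because $J_{n_0}\varsupsetneq J$ and \eqref{eq: En} is an equality. The symmetric convex body $\Pi'$ contains the ball of radius $2^{n_0}/C$ in $E_{n_0}$. Hence
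\[
\sup_{\Pi'}|\tau_J|\geq2^{n_1-\rho}/C.
\]
On a symmetric convex body, the absolute value of a linear form is less than $\theta$ times its supremum on a proportion at most $C\theta$. So the first condition fails on a set of volume at most
\[
C\,2^{\rho-\ell/2}\vol\Pi\leq C\,2^{-\ell/2}.
\]
This proves the claim.

\medskip
{\bf Step 4. Summation.}
Sum the bound of Step 3 over all boxes. We find that the primitive walls have finite measure. We also find that those with a vertex of height greater than $H$ have measure at most $CH^{-1/(9d)}$. Among the walls with all heights at most $H$, those with $t(w)\leq1/K$, or with $\lambda_j\leq1/K$ for some $j\neq i$, have measure at most $CH^d/K$. Taking $H=K^{1/(2d)}$ completes the proof.
\end{proof}

\end{document}
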